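# von Neumann's inequality for $d$-contractions of matrices: the order of the best constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $d$-contraction $\bar T$ of $n\times n$ matrices satisfies
$$\|F(\bar T)\|\le 2^{d-1}\,n^{(d-1)/2d}\sup_{z\in B_d}\|F(z)\|$$
for all matrix-valued polynomials $F$. The exponent is best possible for every $d$, even for scalar polynomials. Earlier upper bounds were exponential in $n$. We also obtain sharp estimates for all the singular values of $f(\bar T)$. When the number of variables is unrestricted, the best constant grows faster than every power of $n$, but it is at most $n^{O(\log n)}$.

**Contents**

Introduction

*Part I: A fixed number of variables.* 1. Resolvents on the sphere. 2. Norms and singular values. 3. Compressions of the $d$-shift.

*Part II: Many variables.* 4. Tensor powers in Fock space. 5. Reduction to homogeneous polynomials. 6. Determinants. 7. Applications.

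Appendix: Gamma function estimates

References

## Introduction

The subject of this paper is the size of $f(\bar T)$, where $f$ is a polynomial and $\bar T=(T_1,\dots,T_d)$ is a $d$-contraction. This means that the operators $T_i$ commute and $T_1T_1^*+\dots+T_dT_d^*\le\mathbf 1$.

The von Neumann inequality of Drury [5] and Arveson [3, Theorem 8.1] (see also [11]) bounds $\|f(\bar T)\|$ by $\|f(\bar S)\|$, where $\bar S$ is the $d$-shift. When $d\ge2$ this bound cannot be replaced by a multiple of the sup norm $\|f\|_\infty$ over the unit ball $B_d$ [3, Theorem 3.3], and normal dilations need not exist. Our aim is to measure that failure in terms of the dimension of the underlying space.

Let $C(d,n)$ be the least constant such that
$$\|f(\bar T)\|\le C(d,n)\|f\|_\infty$$
for all polynomials $f$ and all $d$-contractions on spaces of dimension at most $n$. Let $C_{cb}(d,n)$ be the corresponding constant for matrix-valued polynomials. Both are nondecreasing in $d$ and $n$, and $C\le C_{cb}\le nC$ (see [7]).

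The closest earlier work is that of Hartz, Richter and Shalit [7]. They proved that $C(d,n)\le(2G_d\sqrt d)^{n-1}$, where $G_d$ is the constant in Gleason's problem, and that $\sup_dC(d,n)$ is finite. From Arveson's example they derived a lower bound of order $n^{(d-1)/4d}$. They drew attention to the gap between these estimates, and left undecided whether $C(2,n)<C(d,n)$ ever holds. Piekarz [15] has studied the case $n=3$, and Kiri [9] has recently extended the exponential bound to other domains.

In Part I we close the gap. Throughout, we write
$$\gamma=\frac{d-1}{2d}.$$
Theorems 2.1 and 3.2 assert that for all $d$ and $n$,
$$(n/2)^\gamma\le C_{cb}(d,n)\le2^{d-1}n^\gamma,\qquad C(d,n)\ge c_d\,n^\gamma,$$
where $c_d>0$. For $d=1$ the upper bound is von Neumann's inequality with its constant $1$. Since $\gamma$ increases with $d$, it follows that $C(d,n)<C(d+1,n)$ for large $n$. We also find that in the normalized Schatten $q$-norm, von Neumann's inequality holds with a constant independent of $n$ exactly when $q<2d/(d-1)$.

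These results suggest that $C(d,n)$ might be $O(\sqrt n)$ uniformly in $d$. Part II shows that no power of $n$ will do. We prove that, up to absolute constants,
$$\log C(d,n)\asymp\log n\cdot\log\Big(2+\frac d{\log n}\Big),\qquad 2\le d\le(\log_2n)^2,\quad n\ge4,$$
and the upper estimate holds for all $d$. In particular,
$$n^{(1/4-o(1))\log_2\log_2n}\le\sup_dC(d,n)\le600\,n^{10+2\log_2n}.$$
We have not determined where the supremum lies between these two bounds.

The two parts use different methods. Part I rests on a Bernstein inequality for powers of the resolvent of $\bar T$. Its one-variable models are Pekarskii's inequalities for rational functions [13] and Peller's treatment of them through Hankel operators of finite rank [14]. Part II rests on a tensor power argument which halves the effective number of variables at the cost of one factor $n$.

# Part I: A fixed number of variables

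## 1. Resolvents on the sphere

In this section $\bar T$ is a $d$-contraction on $H=\mathbb C^n$. Set
$$P(X)=\sum_{i=1}^dT_iXT_i^*,\qquad\Delta=(\mathbf 1-P(\mathbf 1))^{1/2},\qquad A(z)=\sum_{i=1}^dz_iT_i^*.$$
We assume that $\bar T$ is *strict*, meaning that $\|P(\mathbf 1)\|<1$. Then $\Delta$ is invertible, all the series below converge geometrically, and
$$\sum_{k=0}^\infty P^k(\Delta^2)=\mathbf 1.\tag{1.1}$$
Iterating the Schwarz inequality gives
$$A(z)^{*k}XA(z)^k\le P^k(X),\qquad X\ge0,\quad\|z\|\le1.\tag{1.2}$$

Let $\sigma$ be normalized surface measure on $\partial B_d$, and write $(s)_k=\Gamma(s+k)/\Gamma(s)$. The monomials are orthogonal in $L^2(\sigma)$, with $\int|z^\alpha|^2d\sigma=\alpha!/(d)_{|\alpha|}$. Hence
$$\int A^{*k}XA^l\,d\sigma=\delta_{kl}\frac{P^k(X)}{D_k},\qquad D_k=\frac{(d)_k}{k!}.\tag{1.3}$$
The number $D_k$ is the dimension of the space $\mathcal P_k$ of homogeneous polynomials of degree $k$.

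For complex $s$ put
$$R_s(z)=(\mathbf 1-A(z))^{-s}=\sum_k\frac{(s)_k}{k!}A(z)^k=\sum_\alpha\frac{(s)_{|\alpha|}}{\alpha!}z^\alpha T^{*\alpha}.$$
We write $\|x\|_2$ for the Hilbert–Schmidt norm of a rectangular matrix, and $s_1(x)\ge s_2(x)\ge\dots$ for its singular values. For matrix functions on the sphere we use the norms
$$\|X\|_{L^p}=\Big(\int\operatorname{trace}|X|^p\,d\sigma\Big)^{1/p}.$$
They satisfy Hölder's inequality and form an isometric complex interpolation scale [16].

**Proposition 1.4.** *For every polynomial $f$,*
$$f(\bar T)=\int f\,R_d^*\Delta^2R_1\,d\sigma.$$

*Proof.* We have $\int z^\alpha R_d^*\,d\sigma=T^\alpha$ for every $\alpha$. Expanding $R_1$, we find that for $f=z^\alpha$ the integral equals
$$\sum_\beta\frac{|\beta|!}{\beta!}T^{\alpha+\beta}\Delta^2T^{*\beta}=T^\alpha\sum_kP^k(\Delta^2)=T^\alpha.\qquad\square$$

We estimate the factors $\Delta R_1$ and $\Delta R_d$ separately. The first obeys a Sobolev inequality in which $n$ plays no role. Part (i) below is a vector-valued form of an inequality of Carleman and Burbea [4]. Part (ii) is a counterpart of Lieb's inequality for orthonormal functions [10], and we prove it by Rumin's method [17], [6].

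**Proposition 1.5.** *Let $x$ be an $n\times j$ matrix.*

(i) $\|\Delta R_1x\|_{L^{2d}}\le\|x\|_2$.

(ii) *If $x^*x=\mathbf 1$ and $d\ge2$, then $\|\Delta R_1x\|_{L^{2d}}\le\sqrt{2d}\;j^{1/2d}$.*

*Proof.* Write $X=\Delta R_1x=\sum X_\alpha z^\alpha$ and $c_\alpha=|\alpha|!/\alpha!$. By (1.1),
$$\sum_\alpha\|X_\alpha\|_2^2/c_\alpha=\|x\|_2^2.$$
The coefficient of $z^\beta$ in $X(z)^{\otimes d}$ has squared Hilbert–Schmidt norm at most
$$\Big(\sum c_{\alpha_1}\cdots c_{\alpha_d}\Big)\Big(\sum\prod_{i=1}^d\frac{\|X_{\alpha_i}\|_2^2}{c_{\alpha_i}}\Big),$$
both sums being over $\alpha_1+\dots+\alpha_d=\beta$. The first sum is the coefficient of $z^\beta$ in $(1-z_1-\dots-z_d)^{-d}$, which is the reciprocal of $\int|z^\beta|^2d\sigma$. Summing over $\beta$ gives $\int\|X\|_2^{2d}d\sigma\le\|x\|_2^{2d}$. Since $\operatorname{trace}|X|^{2d}\le\|X\|_2^{2d}$, this proves (i).

For (ii), let $X_k=\Delta A^kx$ and $a_k=\operatorname{trace}(x^*P^k(\Delta^2)x)$, so that $\sum a_k=j$. By (1.1) and (1.2), $\sum X_k^*X_k\le\mathbf 1$ on the sphere. Thus a sum of at most $t$ of the $X_k$ has operator norm at most $\sqrt t$. Consequently, for every $t>0$,
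$$\sum_i\big(s_i(X)-\sqrt t\,\big)_+^2\le\Big\|\sum_{k+1>t}X_k\Big\|_2^2.$$
Integrate this against $t^{d-2}\,dt\,d\sigma$ and use (1.3). The result is
$$\frac{\|X\|_{L^{2d}}^{2d}}{d(d-1)(2d-1)}\le\sum_k\frac{(k+1)^{d-1}}{d-1}\,\frac{a_k}{D_k}\le\frac{(d-1)!}{d-1}\,j,$$
because $D_k\ge(k+1)^{d-1}/(d-1)!$. Finally, $(2d-1)\,d!\le(2d)^d$. $\square$

The second factor carries $d-1$ more derivatives than the first. The following Bernstein inequality gives their cost.

**Theorem 1.6.** *Let $p=2d/(2d-1)$. For every matrix $y$ with $n$ rows,*
$$\|\Delta R_dy\|_{L^p}\le2^{d-1}n^\gamma\|y\|_2.$$

*Proof.* For $d=1$ this is Proposition 1.5(i), so assume $d\ge2$. On the strip $(d+1)/2\le\operatorname{Re}s\le d+1/2$ consider
$$Y_s=\Gamma(s/2)^2\,\Delta R_sy=\mathrm B(s/2,s/2)\sum_k\frac{\Gamma(s+k)}{k!}\Delta A^ky,$$
where $\mathrm B$ is the Beta function. The moduli of $\mathrm B(s/2,s/2)$ and $\Gamma(s+k)$ are at most their values at $\operatorname{Re}s$. So $s\mapsto Y_s$ is bounded and analytic, with values in the continuous matrix functions on the sphere.

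Suppose first that $\operatorname{Re}s=(d+1)/2$. Logarithmic convexity of $\Gamma$ gives
$$|\Gamma(s+k)|^2\le\Gamma(k+1)\Gamma(k+d)=\Gamma(d)\,k!^2D_k.$$
Writing $b=\mathrm B(\frac{d+1}4,\frac{d+1}4)$, we obtain from (1.3) and (1.1) that
$$\|Y_s\|_{L^2}\le b\,\Gamma(d)^{1/2}\|y\|_2.\tag{1.7}$$

Now suppose that $\operatorname{Re}s=d+1/2$. We introduce the completely positive map
$$Q=(\mathrm{id}-P)^{-1/2}=\sum_k\frac{(1/2)_k}{k!}P^k$$
and the matrix $G=Q(\Delta^2)$. Then $G\ge\Delta^2$ is invertible, and $Q(G)=\mathbf 1$ by (1.1).

Since $|\Gamma(s/2+k)|^2\le\Gamma(k+d)\Gamma(k+1/2)$, formula (1.3) shows that for $X\ge0$,
$$|\Gamma(s/2)|^2\int R_{s/2}^*XR_{s/2}\,d\sigma\le c\,Q(X),\qquad c=\sqrt\pi\,\Gamma(d).$$
We apply this with $X=\Delta^2$ and $X=G$ to the factorization
$$Y_s=\big(\Gamma(s/2)\,\Delta R_{s/2}G^{-1/2}\big)\big(\Gamma(s/2)\,G^{1/2}R_{s/2}\,y\big).$$
The squared $L^2$ norms of the two factors are at most
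$$c\operatorname{trace}(G^{-1/2}Q(\Delta^2)G^{-1/2})=cn\quad\text{and}\quad c\operatorname{trace}(y^*Q(G)y)=c\|y\|_2^2.$$
Therefore
$$\|Y_s\|_{L^1}\le\sqrt\pi\,\Gamma(d)\sqrt n\,\|y\|_2.\tag{1.8}$$

With $\theta=1-1/d$ we have
$$(1-\theta)\frac{d+1}2+\theta\Big(d+\frac12\Big)=d,\qquad\frac{1-\theta}2+\theta=\frac1p.$$
Interpolating between (1.7) and (1.8) gives $\|\Delta R_dy\|_{L^p}\le K_d\,n^\gamma\|y\|_2$, where
$$K_d=\frac{\sqrt\pi\,\Gamma(d)}{\Gamma(d/2)^2}\Big(\frac{b^2}{\pi\Gamma(d)}\Big)^{1/2d}.\tag{1.9}$$
The inequality $K_d\le2^{d-1}$ is proved in the Appendix. $\square$

## 2. Norms and singular values

In proving inequalities for polynomials we may assume that $\bar T$ is strict, by passing to $r\bar T$ and letting $r\uparrow1$.

**Theorem 2.1.** *Let $\bar T$ be a $d$-contraction of $n\times n$ matrices. For every matrix-valued polynomial $F$,*
$$\|F(\bar T)\|\le2^{d-1}n^\gamma\|F\|_\infty.$$

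*Proof.* We may take $F$ to be square, of size $m$. Identify the direct sum of $m$ copies of $H$ with the $n\times m$ matrices in the Hilbert–Schmidt norm. For two such matrices $x,y$, Proposition 1.4 gives
$$\langle F(\bar T)x,y\rangle=\int\operatorname{trace}\big((\Delta R_dy)^*(\Delta R_1x)F^{\mathrm t}\big)\,d\sigma,$$
where $F^{\mathrm t}$ is the transpose of $F$. By Hölder's inequality,
$$|\langle F(\bar T)x,y\rangle|\le\|F\|_\infty\|\Delta R_1x\|_{L^{2d}}\|\Delta R_dy\|_{L^p}.\tag{2.2}$$
Now apply Proposition 1.5(i) and Theorem 1.6. $\square$

Only a few of the singular values of $f(\bar T)$ can be this large.

**Theorem 2.3.** *Let $\bar T$ be a $d$-contraction of $n\times n$ matrices, $d\ge2$. For every scalar polynomial $f$,*
$$s_j(f(\bar T))\le2^{d-1}\sqrt{2d}\,(n/j)^\gamma\|f\|_\infty,\qquad1\le j\le n.$$

*Proof.* Choose $n\times j$ isometries $x,y$ for which $\operatorname{trace}(y^*f(\bar T)x)$ is the sum of the $j$ largest singular values. Apply (2.2) to $F=f\mathbf 1_j$, and use Proposition 1.5(ii) and Theorem 1.6:
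$$j\,s_j(f(\bar T))\le\|f\|_\infty\cdot\sqrt{2d}\,j^{1/2d}\cdot2^{d-1}n^\gamma j^{1/2}.$$
The assertion follows because $\frac1{2d}+\frac12=1-\gamma$. $\square$

## 3. Compressions of the $d$-shift

Recall from [3] that the $d$-shift $\bar S$ is multiplication by the coordinates on $H^2_d$. In that space the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Thus $\|h\|^2=D_k\int|h|^2d\sigma$ for $h\in\mathcal P_k$, and an orthonormal basis $\{h_i\}$ of $\mathcal P_k$ satisfies $\sum|h_i(z)|^2=\|z\|^{2k}$.

If $K\subseteq H^2_d$ is co-invariant, then the compression $\bar T$ of $\bar S$ to $K$ is a $d$-contraction, and $f(\bar T)h=P_K(fh)$ for $h\in K$.

The polynomials of degree at most $k$ form a co-invariant subspace $\mathcal P_{\le k}$ of dimension $N_k=\binom{k+d}d$. We have $D_k=\frac d{k+d}N_k$ and $N_k\ge(\frac{k+d}d)^d$. This gives the first of the elementary inequalities
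$$D_k\ge N_k^{2\gamma},\qquad N_{k+1}\le(d+1)N_k,\qquad N_{2k}\le2^dN_k.\tag{3.1}$$

We also use the theorem of Ryll and Wojtaszczyk [18]: *there is a constant $\rho_d>0$ such that every $\mathcal P_k$ contains a polynomial $W_k$ with $\|W_k\|_\infty=1$ and $\int|W_k|^2d\sigma\ge\rho_d^2$.*

**Theorem 3.2.** *For all $d$ and $n$,*
$$C(d,n)\ge\rho_d\Big(\frac n{d+1}\Big)^\gamma,\qquad C_{cb}(d,n)\ge\Big(\frac n2\Big)^\gamma.$$

*Proof.* Choose $k$ with $N_k\le n<N_{k+1}$. The compression $\bar T$ to $\mathcal P_{\le k}$ satisfies
$$\|W_k(\bar T)1\|=\|W_k\|\ge\rho_dD_k^{1/2},$$
and the first inequality follows from (3.1).

For the second we use the columns which occur in [3, section 7]. Let $F_l$ be the column formed from an orthonormal basis of $\mathcal P_l$, so that $\|F_l\|_\infty=1$. For any subspace $E\subseteq\mathcal P_l$, the space $\mathcal P_{\le l-1}\oplus E$ is co-invariant, and the compression to it satisfies $\|F_l(\bar T)1\|^2=\dim E$. Taking $l=k$ and $l=k+1$, we obtain
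$$C_{cb}(d,n)^2\ge\max(D_k,\,n-N_k).$$
If $N_k\ge n/2$, then $D_k\ge(n/2)^{2\gamma}$. Otherwise $n-N_k>n/2\ge(n/2)^{2\gamma}$. $\square$

*Remark.* Direct sums of $j$ copies of an example of size $\lfloor n/j\rfloor$ show that Theorem 2.3 has the correct order for all $j$ and $n$.

**Corollary.** *Let $d\ge2$ and $0<q<\infty$. The quantities*
$$\frac1n\operatorname{trace}|f(\bar T)|^q$$
*are bounded over all $n$, all $d$-contractions of $n\times n$ matrices and all polynomials with $\|f\|_\infty\le1$ if and only if $q<2d/(d-1)$.*

*Proof.* If $\gamma q<1$, then $\frac1n\sum_j(n/j)^{\gamma q}\le(1-\gamma q)^{-1}$, and Theorem 2.3 applies.

Normalized $q$-norms increase with $q$, so it remains to treat $q=1/\gamma$. Let $\bar T$ be the compression to $\mathcal P_{\le2k}$. For $l\le k$ the operator $W_k(\bar T)$ maps $\mathcal P_l$ into $\mathcal P_{k+l}$. The squared Hilbert–Schmidt norm of this block is $D_{k+l}\int|W_k|^2d\sigma\ge\rho_d^2D_k$.

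The block has rank at most $D_l\le(l+1)^{d-1}$. By Hölder's inequality and (3.1), the sum of the $q$th powers of its singular values is at least
$$D_l^{1-q/2}(\rho_d^2D_k)^{q/2}\ge\rho_d^q\,\frac{N_k}{l+1}.$$
Distinct blocks have orthogonal domains and ranges. Hence
$$\frac1{N_{2k}}\operatorname{trace}|W_k(\bar T)|^q\ge2^{-d}\rho_d^q\sum_{l=0}^k\frac1{l+1},$$
which is unbounded in $k$. $\square$

# Part II: Many variables

## 4. Tensor powers in Fock space

The factor $2^{d-1}$ in Theorem 2.1 is too large when $d$ is much greater than $\log n$. To reduce it we pass to Gaussian measure, which behaves well under products. Let $d\mu$ be $\pi^{-\nu}e^{-\|w\|^2}$ times Lebesgue measure on $\mathbb C^\nu$. For a polynomial $f$ on $\mathbb C^\nu$ put
$$[f]=\sup_w|f(w)|e^{-\|w\|^2/2}.$$

**Definition 4.1.** *A functional of size $N$ on $\mathbb C^\nu$ is a linear functional on polynomials of the form*
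$$L(f)=\langle f(Z_1,\dots,Z_\nu)\xi,\eta\rangle,$$
*where the $Z_i$ are commuting operators on a Hilbert space of dimension at most $N$. Its symbol is*
$$\varphi(w)=\langle e^{w_1Z_1+\dots+w_\nu Z_\nu}\xi,\eta\rangle,$$
*and $\|L\|$ denotes the norm of $\varphi$ in $L^2(\mu)$.*

The monomials are orthogonal in $L^2(\mu)$, and $\int|w^\alpha|^2d\mu=\alpha!$. Therefore
$$L(f)=\int f(\bar w)\varphi(w)\,d\mu(w),\qquad\|L\|^2=\sum_\alpha\frac{|L(w^\alpha)|^2}{\alpha!}.\tag{4.2}$$

We begin with an estimate that is still exponential in the number of variables. Its first step is the trace class estimate for Hankel forms on Fock space of Janson, Peetre and Rochberg [8].

**Lemma 4.3.** *Let $L$ have size $N$, and let $V$ be a linear contraction of $\mathbb C^\nu$. Then*
$$|L(f\circ V)|\le N^{1/2}\,4^{\|V\|_2^2}\,\|L\|\,[f].$$

*Proof.* Since the $Z_i$ commute, $\varphi((v+w)/\sqrt2)$ is a sum of at most $N$ products $g(v)h(w)$ of entire functions in $L^2(\mu)$. Its norm in $L^2(\mu\times\mu)$ is $\|L\|$. So it has a Schmidt decomposition $\sum\lambda_ig_i(v)h_i(w)$, in which the $g_i,h_i$ are entire functions of norm one and $\sum\lambda_i\le\sqrt N\|L\|$.

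Setting $v=w$ gives $\int|\varphi(\sqrt2w)|\,d\mu\le\sqrt N\|L\|$. After a change of scale this reads
$$\int|\varphi(w)|e^{\|w\|^2/2}\,d\mu\le2^\nu\sqrt N\,\|\varphi\|_{L^2(\mu)}.\tag{4.4}$$

By (4.2),
$$|L(f\circ V)|\le[f]\int|\varphi(w)|e^{\|V\bar w\|^2/2}\,d\mu.$$
A unitary change of variables preserves the class of symbols. So in estimating this integral we may assume that $\|V\bar w\|^2=\sum b_i|w_i|^2$, where $0\le b_i\le1$ and $\sum b_i=\|V\|_2^2$.

Write $w=(w',w'')$, where $w'$ consists of the variables with $b_i>1/2$. For fixed $w''$, the function $\varphi(\cdot,w'')$ is again the symbol of a functional of size $N$. Apply (4.4) in $w'$ and then the Schwarz inequality in $w''$. The integral is at most
$$\sqrt N\,\|L\|\prod_{b_i>1/2}2\prod_{b_i\le1/2}(1-b_i)^{-1/2}.$$
In both products the $i$th factor is at most $4^{b_i}$. $\square$

The lemma can be improved by applying it to tensor powers of $L$.

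**Theorem 4.5.** *Under the hypotheses of Lemma 4.3, for every $t=0,1,2,\dots$,*
$$|L(f\circ V)|\le N^{t+1/2}\,4^{\|V\|_2^2/2^t}\,\|L\|\,[f].$$

*Proof.* We use induction on $t$, simultaneously for all $\nu$, $N$, $L$, $V$ and $f$. The case $t=0$ is Lemma 4.3. Assume the assertion for $t$, and write
$$f\Big(V\frac{v+w}2\Big)=\sum_ag_a(v)h_a(w)$$
as a finite sum of products of polynomials. Consider the square matrix
$$M_{ab}=L(h_ag_b)=\langle g_b(\bar Z)\xi,\;h_a(\bar Z)^*\eta\rangle.$$
It has rank at most $N$, and $\operatorname{trace}M=L(f\circ V)$.

Fix $j\ge2$. For $(v_1,\dots,v_j)\in(\mathbb C^\nu)^j$, with indices read modulo $j$, define
$$f_j(v_1,\dots,v_j)=\prod_lf(v_l),\qquad V_j(v_1,\dots,v_j)=\Big(V\frac{v_l+v_{l+1}}2\Big)_{l=1}^j.$$
Then $[f_j]=[f]^j$, and $V_j$ is a contraction. Its matrix has $2j$ blocks equal to $V/2$ and is otherwise zero, so
$$\|V_j\|_2^2=\tfrac j2\|V\|_2^2.$$
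The functional $L^{\otimes j}$ has size $N^j$ and norm $\|L\|^j$.

Since
$$f_j\circ V_j=\sum_{a_1,\dots,a_j}\prod_lh_{a_l}(v_{l+1})\,g_{a_{l+1}}(v_{l+1}),$$
we have $L^{\otimes j}(f_j\circ V_j)=\operatorname{trace}M^j$. The induction hypothesis therefore gives
$$|\operatorname{trace}M^j|\le R^j,\qquad R=N^{t+1/2}\,4^{\|V\|_2^2/2^{t+1}}\|L\|\,[f].$$

The series $\sum_{j\ge2}x^j\operatorname{trace}M^j$ represents a rational function with a pole at the reciprocal of each nonzero eigenvalue of $M$. So every eigenvalue has modulus at most $R$. At most $N$ eigenvalues, counted with multiplicity, are nonzero. Hence $|\operatorname{trace}M|\le NR$, which is the assertion for $t+1$. $\square$

For the rest of this section and the next, fix $t$ and put
$$\Lambda=n^{t+1/2}\,4^{d/2^t}.$$

**Corollary 4.6.** *Let $\bar T$ be a $d$-contraction on a space of dimension at most $n$, and let $P(X)=\sum T_iXT_i^*$. For $g\in\mathcal P_k$,*
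$$\|g(\bar T)\|\le\Lambda\,\|g\|_\infty\Big(e^{-k}\sum_{i=0}^\infty\frac{k^i}{i!}\|P^i(\mathbf 1)\|\Big)^{1/2}.$$

*Proof.* We may assume $k\ge1$. Given unit vectors $\xi,\eta$, let $L(f)=\langle f(\sqrt k\,\bar T)\xi,\eta\rangle$. Then $L(g)=k^{k/2}\langle g(\bar T)\xi,\eta\rangle$ and $[g]=(k/e)^{k/2}\|g\|_\infty$. By (4.2),
$$\|L\|^2\le\sum_\alpha\frac{k^{|\alpha|}}{\alpha!}\|T^{*\alpha}\eta\|^2=\sum_i\frac{k^i}{i!}\langle P^i(\mathbf 1)\eta,\eta\rangle.$$
Apply Theorem 4.5 with $V=\mathbf 1$. $\square$

## 5. Reduction to homogeneous polynomials

Summing Corollary 4.6 over the homogeneous parts of $f$ gives a bound which blows up as the joint eigenvalues of $\bar T$ approach the sphere. We avoid this by merging consecutive homogeneous parts into a single homogeneous polynomial, in groups whose lengths are adapted to the eigenvalues.

**Theorem 5.1.** *For all $d\ge1$, $n\ge2$ and $t=0,1,2,\dots$,*
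$$C(d,n)\le600\,n^{t+5}\,4^{d/2^t}.$$

The proof requires a decay estimate.

**Lemma 5.2.** *Let $\bar T$ be a $d$-contraction on a space of dimension at most $n$, where $n\ge2$. Suppose that $0<\delta\le1$ and that every joint eigenvalue satisfies $\|\lambda\|^2\le1-\delta$. Then*
$$\|g(\bar T)\|\le2\Lambda\,e^{-k\delta/12n^2}\|g\|_\infty,\qquad g\in\mathcal P_k.$$

*Proof.* Choose an orthonormal basis in which the $T_i$ are upper triangular. Put $\tau=\lceil2\log(4n)/\delta\rceil$, so that $\tau\le3n/\delta$.

We multiply two rows of operators by forming all products of their entries. This operation is bilinear, and the row norm is submultiplicative. Let $W$ be the $\tau$th power of the row $\bar T$, and let $U$ be its strictly upper triangular part. The diagonal part satisfies
$$\|W-U\|\le(1-\delta)^{\tau/2}\le\frac1{4n}.$$
Since $U^n=0$, we have $W^n=\sum_{l<n}W^l(W-U)U^{n-1-l}$. Hence
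$$\|W^n\|\le\tfrac14\big(1+\tfrac1{4n}\big)^n<\tfrac12.$$

Thus $\|P^{n\tau}(\mathbf 1)\|<1/e$. It follows that $\|P^i(\mathbf 1)\|\le e^{1-\kappa i}$ for all $i$, where $\kappa=\delta/3n^2$. The quantity under the square root in Corollary 4.6 is then at most
$$\exp\big(1-k(1-e^{-\kappa})\big)\le\exp(1-k\kappa/2),$$
and the lemma follows. $\square$

*Proof of Theorem 5.1.* Let $\bar T$ be a strict $d$-contraction on $H=\mathbb C^n$, let $\|f\|_\infty\le1$, and let $\xi$ be a unit vector. In the notation of section 1, put
$$u(z)=f(z)\Delta R_1(z)\xi=\sum_\alpha z^\alpha u_\alpha,$$
and let $u_k$ be the homogeneous part of $u$ of degree $k$. Proposition 1.4 gives
$$f(\bar T)\xi=\sum_k\sum_{|\alpha|=k}T^\alpha\Delta u_\alpha.\tag{5.3}$$
For $\|z\|=1$, Parseval's formula on the circle through $z$, together with (1.1) and (1.2), gives
$$\sum_k\|u_k(z)\|^2\le\sum_k\|\Delta A(z)^k\xi\|^2\le1.\tag{5.4}$$

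Choose an orthonormal basis $e_1,\dots,e_n$ such that each $H_a=\operatorname{span}\{e_1,\dots,e_a\}$ is invariant under $\bar T$. Let $\lambda_a\in B_d$ be the $a$th diagonal entry of $\bar T$, and put $\delta_a=1-\|\lambda_a\|^2$. By ordering the joint generalized eigenspaces, we can arrange that $\delta_1\ge\dots\ge\delta_n$.

Let $Q_a$ be the projection onto $\operatorname{span}\{e_a,\dots,e_n\}$. Since $\|\Delta e_b\|^2=1-\sum_i\|T_i^*e_b\|^2\le\delta_b$, we have
$$\|Q_a\Delta\|^2\le n\delta_a.\tag{5.5}$$

The group lengths will be $m_a=1+\lfloor1/(8n\delta_a)\rfloor$. They satisfy
$$\frac1{8n}\le m_a\delta_a\le1+\frac1{8n}.\tag{5.6}$$
For $k\ge0$ let $i=i_a(k)$ be the integer with $0\le i<m_a$ such that $m_a$ divides $k+i$. Define
$$p_{a,k}(z)=\big(\langle z,\lambda_a\rangle/\|\lambda_a\|^2\big)^i.$$
If $\lambda_a=0$ then $i=0$, and we take $p_{a,k}=1$. In every case $p_{a,k}(\lambda_a)=1$. Because $(1-\delta_a)^i\ge1-\frac1{8n}$, we also have
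$$\|p_{a,k}\|_\infty^2\le1+\frac1{4n},\qquad\|p_{a,k}(\bar T)\|^2\le1+\frac1{4n}.\tag{5.7}$$

Define an upper triangular operator $U_k$ by $U_ke_a=p_{a,k}(\bar T)e_a$. Its diagonal entries equal $1$, so (5.7) gives $\|U_ke_a-e_a\|^2\le\frac1{4n}$. Hence $\|U_k-\mathbf 1\|_2\le1/2$ and $\|U_k^{-1}\|\le2$.

Consider the linear functionals
$$c_{a,k}(h)=\langle U_k^{-1}\Delta h,e_a\rangle=\langle U_k^{-1}Q_a\Delta h,e_a\rangle,\qquad h\in H.$$
The two expressions agree because $U_k^{-1}$ is upper triangular. By (5.5), $\|c_{a,k}\|\le2\sqrt{n\delta_a}$, and by construction
$$\Delta h=\sum_ac_{a,k}(h)\,p_{a,k}(\bar T)e_a.$$

We substitute this in (5.3) and collect terms of equal degree. The rearrangement is legitimate because strictness makes the $u_k$ decay geometrically. We obtain
$$f(\bar T)\xi=\sum_{a=1}^n\sum_{r=0}^\infty g_{a,r}(\bar T)e_a,\qquad g_{a,r}(z)=\sum_{k+i_a(k)=rm_a}c_{a,k}(u_k(z))\,p_{a,k}(z).$$
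Each $g_{a,r}$ is a scalar polynomial, homogeneous of degree $rm_a$, and the sum defining it has at most $m_a$ terms. By (5.4), (5.6), (5.7) and the Schwarz inequality,
$$\|g_{a,r}\|_\infty\le2\sqrt{n\delta_am_a}\,\big(1+\tfrac1{4n}\big)^{1/2}\le3\sqrt n.$$

The restriction of $\bar T$ to $H_a$ satisfies the hypothesis of Lemma 5.2 with $\delta=\delta_a$. Using (5.6) once more, we find that
$$\|g_{a,r}(\bar T)e_a\|\le6\sqrt n\,\Lambda\,e^{-r/96n^3}.$$
Since $\sum_re^{-r/96n^3}\le100n^3$, we conclude that $\|f(\bar T)\xi\|\le600\,n^{9/2}\Lambda$. $\square$

**Corollary 5.8.** *For $n\ge2$ and every $d$,*
$$C_{cb}(d,n)\le600\,n^{9+\log_2(1+d/\log_2n)}\qquad\text{and}\qquad C_{cb}(d,n)\le600\,n^{10+2\log_2n}.$$

*Proof.* Take $t=\lceil\log_2(1+d/\log_2n)\rceil$. Then $4^{d/2^t}\le n^2$, and the first inequality follows from Theorem 5.1 and $C_{cb}\le nC$.

As in [7], a unitary change of coordinates makes all but at most $n^2$ of the $T_i$ vanish. So $C_{cb}(d,n)\le C_{cb}(n^2,n)$, which gives the second inequality. $\square$

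## 6. Determinants

A lower bound in many variables requires a polynomial with small sup norm and few linearly independent derivatives. Both properties of the determinant are classical.

**Proposition 6.1.** *Let $r,m\ge1$ and $k=rm$. If $d\ge rm^2$ and $n\ge\binom{2m}m^r$, then*
$$C(d,n)^2\ge\frac{(m!)^rk^k}{k!}\ge m^k.$$

*Proof.* Arrange $rm^2$ of the variables into $r$ matrices of size $m\times m$, and let $f$ be the product of their determinants. Then $f$ is a sum of $(m!)^r$ distinct square-free monomials of degree $k$, with coefficients $\pm1$. So $\|f\|^2=(m!)^r/k!$ in $H^2_d$.

At a point of the ball, the squares of the $k$ singular values of these matrices have sum at most $1$ and product $|f|^2$. Hence $\|f\|_\infty^2\le k^{-k}$.

Let $K$ be the span of all products formed by taking one minor, possibly empty, from each matrix. Then $K$ contains $1$ and $f$, and
$$\dim K\le\Big(\sum_i\binom mi^2\Big)^r=\binom{2m}m^r.$$
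The space $K$ is graded and closed under differentiation. Since $S_i^*$ acts on $\mathcal P_l$ as $l^{-1}\partial/\partial z_i$ for $l\ge1$, it is co-invariant.

The compression to $K$ satisfies $f(\bar T)1=f$, which proves the first inequality. The second is the multinomial estimate $k!/(m!)^r\le r^k$. $\square$

*Remarks.* Taking $r=1$ and $m=\lfloor\frac12\log_2n\rfloor$, we find that
$$\sup_dC(d,n)\ge m^{m/2}=n^{(1/4-o(1))\log_2\log_2n}.$$
Taking $m=1$ and $r=d$ gives $C(d,2^d)^2\ge d^d/d!$. By Stirling's formula, the factor $2^{d-1}$ in Theorem 2.1 cannot be replaced by anything of smaller order than $d^{-1/4}(e/2)^{d/2}$. Thus it must grow exponentially, although we do not claim that the base $2$ is optimal.

**Theorem 6.2.** *There are absolute constants $c,c'>0$ with the following property. If $n\ge4$, $\ell=\log_2n$ and $2\le d\le\ell^2$, then*
$$c\,\ell\log(2+d/\ell)\le\log C(d,n)\le\log C_{cb}(d,n)\le c'\,\ell\log(2+d/\ell).$$

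*Proof.* The upper bound follows from Corollary 5.8.

Suppose that $d\ge4\ell$. Put $m=\lfloor d/2\ell\rfloor$ and $r=\lfloor\ell/2m\rfloor$. Then $2\le m\le\ell/2$ and $\ell/4\le rm\le\ell/2$. In particular $rm^2\le d$ and $4^{rm}\le n$. Since $2+d/\ell\le2m+4\le m^3$, Proposition 6.1 gives
$$\log C(d,n)\ge\frac\ell8\log m\ge\frac\ell{24}\log(2+d/\ell).$$

If $d<4\ell$, it is enough to bound $C(2,n)$ below by a fixed positive power of $n$. Proposition 6.1 and Theorem 3.2 give
$$C(2,n)\ge\max\big(\sqrt2,\ \rho_2(n/3)^{1/4}\big),\qquad n\ge4,$$
which suffices. $\square$

## 7. Applications

We conclude with consequences for dilations and for interpolation. Following [3], a *spherical operator* is a commuting $d$-tuple $\bar Z$ of normal operators with $\sum Z_i^*Z_i=\mathbf 1$. It *dilates* a tuple $\bar T$ on a subspace $H$ if $f(\bar T)=P_Hf(\bar Z)|_H$ for all polynomials $f$.

**Theorem 7.1.** *For every $d$-contraction $\bar T$ of $n\times n$ matrices there is an invertible matrix $X$ such that*
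$$\|X\|\,\|X^{-1}\|\le2^{d-1}n^\gamma$$
*and $X\bar TX^{-1}$ dilates to a spherical operator. No bound smaller than $(n/2)^\gamma$ has this property.*

*Proof.* Regard the polynomials as a subalgebra of $C(\partial B_d)$, and let $\phi(f)=f(\bar T)$. Paulsen's similarity theorem [12, Theorem 9.1] says that the least value of $\|X\|\|X^{-1}\|$ for which $X\phi(\cdot)X^{-1}$ is completely contractive is $\|\phi\|_{cb}$.

By Arveson's dilation theorem [2], a unital homomorphism of this subalgebra is completely contractive exactly when it is a compression of a $*$-representation of $C(\partial B_d)$. Such representations correspond to spherical operators. Now apply Theorems 2.1 and 3.2. $\square$

**Theorem 7.2.** *Let $f\in H^\infty(B_d)$, and let $E\subseteq B_d$ have at most $n$ points. There is a multiplier $g$ of $H^2_d$ which agrees with $f$ on $E$ and satisfies*
$$\|g\|_{\mathcal M}\le2^{d-1}n^\gamma\|f\|_\infty.$$
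*The order $n^\gamma$ is best possible.*

*Proof.* Let $\bar T$ be the compression of $\bar S$ to the span of the kernel functions $(1-\langle z,x\rangle)^{-1}$, $x\in E$. The Pick property of $H^2_d$ [1] says that the least multiplier norm of an interpolant is $\|f(\bar T)\|$. The tuple $\bar T$ is diagonalizable, so the estimate follows by applying Theorem 2.1 to the Fejér means of $f$.

For sharpness, choose a set $E$ of $N_k$ points on which no nonzero element of $\mathcal P_{\le k}$ vanishes identically. Given $|\alpha|\le k$, choose scalars $c_x$ such that $\sum_xc_x\bar x^\beta=\delta_{\alpha\beta}$ for all $|\beta|\le k$. As $\varepsilon\to0$,
$$\varepsilon^{-|\alpha|}\sum_{x\in E}c_x(1-\langle z,\varepsilon x\rangle)^{-1}\longrightarrow\frac{|\alpha|!}{\alpha!}z^\alpha$$
in $H^2_d$. Thus the projection onto the span of the kernels at $\varepsilon E$ converges to the projection onto $\mathcal P_{\le k}$. By the proof of Theorem 3.2, the least norm of an interpolant of $W_k$ on $\varepsilon E$ has limit at least $\rho_dN_k^\gamma$. In view of (3.1), this proves sharpness for all $n$. $\square$

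## Appendix: Gamma function estimates

We show that the constant (1.9) satisfies $K_d\le2^{d-1}$ for $d\ge2$.

The duplication formula and logarithmic convexity give
$$\frac{\sqrt\pi\,\Gamma(d)}{\Gamma(d/2)^2}=2^{d-1}\frac{\Gamma((d+1)/2)}{\Gamma(d/2)}\le2^{d-1}\sqrt{d/2}.$$
Next, $u(1-u)\le1/4$ on $[0,1]$, and $\int_0^1(u(1-u))^{-1/2}du=\pi$. By the Schwarz inequality,
$$b=\int_0^1(u(1-u))^{(d-3)/4}\,du\le2^{1-d/2}\int_0^1(u(1-u))^{-1/4}\,du\le2^{1-d/2}\sqrt\pi.$$
Combining these estimates, we obtain
$$\Big(\frac{K_d}{2^{d-1}}\Big)^{2d}\le\frac{4\,(d/4)^d}{(d-1)!}.$$
The right side equals $1$ when $d=2$. In passing from $d$ to $d+1$ it is multiplied by $\frac14(1+1/d)^{d+1}\le1$. Hence $K_d\le2^{d-1}$. $\square$
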